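# Frobenius congruences for truncated hypergeometric series of arbitrary length

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $a\in\{\frac12,\frac13,\frac14,\frac16\}$, and let $p$ be an odd prime with $a(1-a)\in\mathbb Z_p^\times$. Put
$$A_k=\frac{(a)_k(1-a)_k}{k!^2},\quad B_k=\frac{(1/2)_k}{k!}A_k,\quad F_N(x)=\sum_{k<N}A_kx^k,\quad G_N(z)=\sum_{k<N}B_kz^k .$$
Write $F,G$ for the full series. Let $\varepsilon=(-1)^n$, where $0\le n<p$ and $n\equiv-a \pmod p$. Congruences are $p$-adic, $N$ is any positive integer, and statements about $G_N$ assume $p\ge5$.

For $a=\frac12$ we have $A_k=\binom{2k}k^2/16^k$. The main theorem of Z.-H. Sun [1] is
$$F_p(x)\equiv\varepsilon F_p(1-x)\pmod{p^2}.\tag{1}$$
He also evaluates $F_p(x)$ modulo $p^2$ at $x=1$ and at the complex multiplication (CM) points $x=\frac12,2,-1$, and he conjectures values of $G_p(z)$.

### Best previous results

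* Sun [2] extended (1) to all $a\in\mathbb Z_p$, still for length $p$.
* Beukers [3] gave a general evaluation of $F_p$ modulo $p^2$ and $G_p$ modulo $p^3$ at CM points, for split primes. For those primes he also obtained the Ramanujan-type congruences modulo $p^3$ conjectured by Zudilin [4]. His method does not cover inert primes, where the general result [5] has modulus $p^2$.
* For length $p^r$, Dwork's congruences [6] have modulus $p^r$. Beukers and Vlasenko [7] conjectured modulus $p^{2r}$ for the excellent Frobenius lift, which is defined on the ordinary locus. The recent preprint [8] treats this conjecture for factorial-ratio series. I know [8] only from excerpts, and I claim no novelty for modulus $p^{2r}$ at ordinary CM points.
* Guo and Zudilin [9] reached modulus $p^{3r}$ for several individual series having suitable $q$-analogues.

### New results

The first theorem extends (1) to every length. Here $R\langle x\rangle$ denotes the ring of power series whose coefficients tend to $0$.

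**Theorem 1.** Put $y=x^p/(x^p+(1-x)^p)$. There are $u,v\in\mathbb Z_p\langle x\rangle$, independent of $N$, with
$$u(0)=1,\qquad u(1-x)=\varepsilon u(x),\qquad v(1-x)=-\varepsilon v(x),$$
such that
$$F_{Np}(x)\equiv u(x)F_N(y)+p\,v(x)\,y(1-y)F_N'(y)\pmod{(Np)^2A_N}.$$

The case $N=1$ gives (1). The case $x=1$ gives $F_{Np}(1)\equiv\varepsilon F_N(1)$.

The next theorem identifies the coefficients, allows every Frobenius lift, and gives a cubic version. For $a=\frac12,\frac13,\frac14,\frac16$ respectively, let $E_x$ be the curve $Y^2=f_x(X)$, where $f_x$ is
$$X(X+1)(X+x),\quad X^3+(X+\tfrac{4x}{27})^2,\quad X^3+X^2+\tfrac x4X,\quad X^3+X^2-\tfrac{4x}{27}.$$
Put $D=x(1-x)\frac d{dx}$ and $\kappa=a(1-a)x(1-x)$. In $H^1_{dR}(E_x)$ put $\omega=dX/Y$ and $\eta=\nabla_D\omega$, where $\nabla$ is the Gauss–Manin connection. Define linear forms on $H^1_{dR}$ and its symmetric square by
$$\mathcal F_N(\omega;x)=F_N(x),\qquad \mathcal F_N(\eta;x)=DF_N(x),$$
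$$\mathcal G_N(\omega^2;x)=\tilde G,\quad \mathcal G_N(\omega\eta;x)=\tfrac12D\tilde G,\quad \mathcal G_N(\eta^2;x)=\tfrac12D^2\tilde G-\kappa\tilde G,$$
where $\tilde G=G_N(4x(1-x))$.

Let $W=W(\overline{\mathbb F}_p)$, with Frobenius $\varphi$. Call $(x,y)\in W^2$ *admissible* if $x(1-x)$ is a unit and $y\equiv x^p\pmod p$. The Verschiebung isogeny modulo $p$ then induces, through crystalline cohomology, a linear map $V=V_{x,y}:H^1_{dR}(E_x)\to H^1_{dR}(E_y)$.

**Theorem 2.** Let $(x,y)$ be admissible and $\Lambda=W\omega+W\eta$. Then $V$ has an integral matrix in the bases $(\omega,\eta)$. For $\xi\in\Lambda$ and $\zeta\in\operatorname{Sym}^2\Lambda$,
$$\mathcal F_{Np}(\xi;x)\equiv\mathcal F_N(V\xi;y)\pmod{(Np)^2A_N},$$
$$\mathcal G_{Np}(\zeta;x)\equiv\mathcal G_N((\operatorname{Sym}^2V)\zeta;y)\pmod{(Np)^3B_N}.$$

Neither CM nor ordinary reduction is assumed.

**Corollary 3.** Let $x\in\mathbb Z_p$ with $x\not\equiv0,1\pmod p$. Put $z=4x(1-x)$ and $a_p=p+1-\#E_x(\mathbb F_p)$.

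1. For every such $x$,
$$F_{Np^2}(x)-a_pF_{Np}(x)+pF_N(x)\equiv0\pmod{(Np)^2A_N}.$$
2. If $p\ge5$ and the reduction is supersingular, then
$$F_{Np^2}(x)\equiv-pF_N(x)\pmod{p^3N^2A_N},\qquad G_{Np^2}(z)\equiv p^2G_N(z)\pmod{p^5N^3B_N}.$$
3. If $E_x$ has CM and ordinary reduction, with unit root $\gamma$, then
$$F_{Np}(x)\equiv\gamma F_N(x)\pmod{(Np)^2A_N},\qquad G_{Np}(z)\equiv\gamma^2G_N(z)\pmod{(Np)^3B_N}.$$

The statements about $G$ also hold when $z\in\mathbb Z_p^\times$ and $1-z$ is a quadratic nonresidue, so that $x\in W\setminus\mathbb Z_p$. In that case replace $\gamma^2$ by $\varepsilon$ times the unit root over $\mathbb F_{p^2}$.

For example, let $p=A^2+B^2$ with $A\equiv1\pmod 4$, and let $\gamma$ be the unit root of $X^2-2AX+p$. Then
$$\sum_{k<Np}\frac{\binom{2k}k^2}{32^k}\equiv\gamma\sum_{k<N}\frac{\binom{2k}k^2}{32^k}\pmod{p^2N^2\tbinom{2N}N^2}.\tag2$$
The case $N=1$ is the evaluation in [1, Theorem 2.2]. For $p=5$ the modulus in (2) is exact for every $N$ (see §5).

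**Theorem 4.** Let $z<1$ be a nonzero rational number such that $E_x$ has CM for $x=(1-\sqrt{1-z})/2$. Suppose that
$$b_0G(z)+b_1zG'(z)=\sqrt q/\pi,\qquad b_0,b_1\in\mathbb Z,\quad q\in\mathbb Q_{>0},$$
with $G$ continued along the real axis if necessary. If $z$, $1-z$ and $q$ are $p$-adic units, then
$$\sum_{k<Np}(b_0+b_1k)B_kz^k\equiv\Big(\frac{-q}p\Big)p\sum_{k<N}(b_0+b_1k)B_kz^k\pmod{(Np)^3B_N}.$$

For $N=1$ this proves Zudilin's congruence for every rational Ramanujan series of CM type, including the Chudnovskys' series. It covers split and inert primes outside an explicit finite set. For instance, for all $p>29$,
$$\sum_{k<p}\frac{(4k)!}{k!^4}\,\frac{1103+26390k}{396^{4k}}\equiv1103\Big(\frac{-2}p\Big)p\pmod{p^3}.$$

Finally, the case $x=1$ of Theorem 1 has analogues in orders 4 and 6.

**Theorem 5.** Let $p\ge7$. Let $(\alpha_1,\dots,\alpha_d)$ be one of the fourteen Calabi–Yau quadruples $(a_1,1-a_1,a_2,1-a_2)$ of [11], or $(\frac12,\dots,\frac12)$ with $d=6$. Put $\Sigma_N=\sum_{k<N}\prod_i(\alpha_i)_k/k!^d$. If $\Sigma_p$ is a unit, there is $\gamma\in\mathbb Z_p^\times$ such that, for all $N$,
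$$\Sigma_{Np}\equiv\gamma\,\Sigma_N\pmod{(Np)^{d-1}}.$$

Thus $\Sigma_{p^r}/\Sigma_{p^{r-1}}$ converges to Dwork's unit root at the rates $p^{3r}$ and $p^{5r}$ conjectured by Roberts and Rodriguez Villegas [10]. The earlier supercongruences [11, 12] have modulus $p^3$. The description of $\gamma$ by modular forms is not addressed here.

**Sources of ideas.** The operator $\psi$ below is Dwork's operator, written in the summation variable. Uniqueness of Frobenius structures is also Dwork's idea. The use of CM eigenvectors for Ramanujan's series follows the Chudnovskys and [5]. Residue sums were used in [11, 12].

## 2. A transfer theorem in every order

For $\alpha\in\mathbb Z_p$ let $\alpha'=(\alpha+i)/p\in\mathbb Z_p$, with $0\le i<p$. Let $\alpha_1,\dots,\alpha_d\in(0,1)$ be $p$-integral rationals whose multiset is stable under $\alpha\mapsto\alpha'$. All the multisets in §1 have this property, being unions of full sets of reduced fractions with a given denominator. Put
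$$P(k)=\prod_i(k+\alpha_i),\qquad C_n=\prod_i\frac{(\alpha_i)_n}{n!}\in\mathbb Z_p .$$

Let $R$ be a $p$-adically complete domain containing $\mathbb Z_p$. Since $p$ is odd,
$$\mathcal D=\Big\{\sum_{j\ge0}c_j\frac{(pk)^j}{j!}:c_j\in R\Big\}$$
is a subring of $R\langle k\rangle$.

**Lemma 6.** For $0\le r<p$ there is $g_r\in\mathcal D$ with $C_{pn+r}=C_ng_r(n)$ for all $n\ge0$.

*Proof.* Let $Q_\alpha(T)$ be the product of the $T+\alpha+i$ with $0\le i<p$ and $\alpha+i$ a unit. Then
$$(\alpha)_{pn}=p^n(\alpha')_n\prod_{j<n}Q_\alpha(pj),\qquad Q_\alpha\equiv T^{p-1}-1\pmod p.$$
Hence $C_{pn}/C_n=\prod_{j<n}\rho(pj)$, where $\rho=\prod_i(Q_{\alpha_i}/Q_1)\in1+p\mathbb Z_p[[T]]$.

Write $\log\rho=p\sum c_mT^m$ with $c_m\in\mathbb Z_p$, and let $\beta_s$ be the Bernoulli numbers. The formula for power sums gives $\log(C_{pn}/C_n)=\ell(n)$, where
$$\ell(k)=\sum_{i\ge1}\frac{(pk)^i}i\sum_{s\ge0}c_{i-1+s}\binom{i-1+s}{s}p^s\beta_s.\tag3$$
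By von Staudt–Clausen, $p^s\beta_s$ tends to $0$ and lies in $p\mathbb Z_p$ for $s\ge1$. So $\ell\in\mathcal D$ and $\ell(0)=0$. The exponential formula for divided power series gives $g_0=\exp\ell\in\mathcal D$. Finally put
$$g_r(k)=g_0(k)\prod_{i<r}\frac{P(pk+i)}{(pk+i+1)^d}.\qquad\square$$

Elements of $\mathcal D$ are constant modulo $p$. Therefore $C_{pn+r}\equiv C_nC_r\pmod p$, and $C_{pn}/C_n$ is a unit.

For $0\ne x\in R$ and $f\in R\langle k\rangle$ put
$$S_N(f;x)=\sum_{n<N}C_nx^nf(n),\qquad \Delta_xf=xP(k)f(k+1)-k^df(k).$$
Telescoping gives
$$S_N(\Delta_xf;x)=N^dC_Nx^Nf(N).\tag4$$
Suppose $x^p=y\exp(p\lambda)$ with $y,\lambda\in R$. Define
$$\psi f=\exp(p\lambda k)\sum_{r<p}x^rg_r(k)f(pk+r)\in\mathcal D .$$
Lemma 6 gives the exact identity
$$S_{Np}(f;x)=S_N(\psi f;y).\tag5$$

Assume now that $1-x$ is a unit, so that $1-y$ is too. The polynomial $\Delta_xk^j$ has degree $j+d$ and leading coefficient $x-1$. Hence $1,\dots,k^{d-1},\Delta_x1,\Delta_xk,\dots$ is a basis of $R[k]$. After completion,
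$$H_x:=R\langle k\rangle/\Delta_xR\langle k\rangle$$
is identified with the polynomials of degree $<d$. For such a polynomial $f$, write uniquely
$$\psi f=Uf+\Delta_yh,\qquad\deg Uf<d.$$
This defines $U=U_{x,y}:H_x\to H_y$, compatibly with specialization of $R$.

**Theorem 7.** Let $p>d$. Then $h\in p^dR\langle k\rangle$, and
$$S_{Np}(f;x)-S_N(Uf;y)=N^dC_Ny^Nh(N)\equiv0\pmod{(Np)^dC_N}.$$
If $p>d+1$, then $h$ is constant modulo $p^{d+1}$.

*Proof.* If $j\ge e$ and $p>e$, then $v_p(p^j/j!)\ge e$. This is clear for $j<p$. For $j\ge p$ the valuation is at least $j-\frac{j-1}{p-1}\ge p-1$.

So $\psi f$ is congruent modulo $p^e$ to a polynomial of degree $<e$. Take $e=d$ and $e=d+1$, and use (4) and (5). ∎

We need three further properties of $U$.

**Reduction modulo $p$.** We have
$$Uf\equiv\psi f\equiv S_p(f;x)\pmod p.\tag6$$

**Value at the origin.** Under a specialization sending $x$ and $y$ to $0$,
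$$Uf=\exp(p\lambda k)\,g_0(k)f(pk)\bmod k^d.\tag7$$

**Horizontality.** Let $\partial$ be a derivation of $R$ with $\partial x\in xR$. Put $\nabla f=\partial f+(\partial x/x)kf$, and likewise for $y$. Then $\partial S_N(f;x)=S_N(\nabla f;x)$.

The sums $S_N(f;x)$ determine $f$, because a nonzero $f$ has $f(p^s)\ne0$ for large $s$. Comparing sums by (4) and (5) therefore gives
$$\nabla\Delta_x=\Delta_x\nabla,\qquad\nabla\psi=\psi\nabla,\qquad\psi\Delta_xf=\Delta_y\big(p^d\exp(p\lambda k)g_0(k)f(pk)\big).$$
Thus $\nabla$ acts on $H_x$ and $H_y$, and $U$ commutes with it.

## 3. Order two

Take $(\alpha_1,\alpha_2)=(a,1-a)$. Give $H_x$ the basis $\omega=1$, $\eta=(1-x)k$, so that $S_N=\mathcal F_N$. The relation $\Delta_x1=0$ gives
$$\nabla\omega=\frac{\partial x}{x(1-x)}\,\eta,\qquad\nabla\eta=a(1-a)\,\partial x\;\omega.\tag8$$
In particular, $\iota=\operatorname{diag}(1,-1):H_x\to H_{1-x}$ is horizontal.

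Let $t$ be a variable, and take $\partial=D=t(1-t)\frac d{dt}$. Let $R_0\subset R_1\subset\mathcal E$ be the $p$-adic completions of
$$W[t,\tfrac1{1-t}],\qquad W[t,\tfrac1{t(1-t)}],\qquad W((t)).$$
These inclusions remain injective modulo $p$. An element of $R_1$ vanishing at all $W$-points is zero. Every admissible pair is a specialization of $(t,ct^p)$ for some $c\in1+pW$.

**Lemma 8.** Every horizontal endomorphism $\Theta$ of $H_t$ over $R_1[1/p]$ is a constant scalar.

*Proof.* The trace is constant, so we may assume it is zero. Write $\Theta\omega=f\omega+g\eta$. Then
$$\Theta\eta=\nabla\Theta\omega=(Df+\kappa g)\omega+(f+Dg)\eta,$$
so $f=-Dg/2$. It suffices to show $g=0$.

The equation $\nabla\Theta\eta=\kappa\Theta\omega$ gives $D^3g=4\kappa Dg+2(D\kappa)g$. Since $D^2F=\kappa F$, this is equivalent to $(F^2D)^3(g/F^2)=0$.

Suppose $h\in\mathcal E[1/p]$ and $F^2Dh=b$ is constant. Then $t\,dh/dt=b/((1-t)F^2)$. Comparing constant terms gives $b=0$, so $h$ is constant. Applying this repeatedly shows that $g/F^2$ is constant.

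If $g\neq0$, then $F^2\in R_1[1/p]\cap\mathcal E=R_1$. Lemma 6 gives $F\equiv F_pF^p\pmod p$, so $F_pF^{p-1}\equiv1$. Hence $F_p$ is a unit of $\overline{\mathbb F}_p[t,\frac1{t(1-t)}]$.

But $F_p$ is nonconstant modulo $p$, because $A_1$ is a unit. Also $F_p(0)=1$, and $F_p(1)\equiv\varepsilon$ by Chu–Vandermonde. So $F_p$ has a root other than $0$ and $1$, a contradiction. ∎

We next recall the geometry. For small complex $x$, binomial expansion gives $\oint_{|X|=1/2}dX/Y=2\pi iF(x)$ in each of the four families. Their $j$-invariants are nonconstant, so their monodromy is irreducible. It follows that $\nabla_D\eta=\kappa\omega$ in de Rham cohomology, and that the cup product $\langle\omega,\eta\rangle$ is a nonzero rational constant. By (8), our two uses of $\omega,\eta$ identify $H_x[1/p]$ horizontally with $H^1_{dR}(E_x)[1/p]$.

We use the following standard properties of $V$, over $W$ or $R_1$ (see [13]).

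* It is horizontal, and compatible with specialization and with homomorphisms of curves.
* It multiplies cup products by $p$, so $\det V=p$.
* Modulo $p$, it multiplies $\omega$ by the Hasse invariant $\mathrm{Ha}(x)$, the coefficient of $X^{p-1}$ in $f_x^{(p-1)/2}$.
* For a curve over $\mathbb F_{p^n}$, the $n$-fold composite has the same characteristic polynomial as Frobenius.

**Proposition 9.** For admissible $(x,y)$,
$$U_{x,y}=V_{x,y},\qquad U_{1-x,1-y}=\varepsilon\,\iota\,U_{x,y}\,\iota .$$

*Proof.* Put $y=ct^p$, and work first over $R_0$. The connection matrices (8) have trace zero, so $\det U_{t,y}$ is constant. By (7) it equals $p$. Thus $\det U=p$ at all admissible pairs, and so $\det U_{1-t,1-y}=p$ in $R_1$.

Now $U_{t,y}$, $V_{t,y}$ and $\iota U_{1-t,1-y}\iota$ are horizontal maps $H_t\to H_y$ of determinant $p$. By Lemma 8 they agree up to sign.

Apply them to $\omega$ and use (6). The signs are those in $\mathrm{Ha}(t)\equiv\pm F_p(t)$ and $F_p(1-t)\equiv\pm F_p(t)$. Since $f_0=X^2(X+1)$, we have $\mathrm{Ha}(0)=1$. Setting $t=0$ gives the signs $1$ and $\varepsilon$. ∎

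Theorem 7 now gives the integrality and the first congruence in Theorem 2.

*Proof of Theorem 1.* Work over the completion of $\mathbb Z_p[t,\frac1{1-t}]$, with $y=t^p/(t^p+(1-t)^p)$. By (6), $U_{t,y}\omega=u\omega+pv\eta$ with $u,v$ in this ring. By (7), $u(0)=1$. Theorem 7 gives the congruence in this ring.

The substitution $t\mapsto1-t$ sends $y$ to $1-y$. So Proposition 9 gives the symmetries of $u,v$ at all $W$-points of $R_1$, and hence in $R_1$.

Modulo any $p^s$, the functions $u,v$ therefore lie in both $(\mathbb Z/p^s)[t,\frac1{1-t}]$ and $(\mathbb Z/p^s)[t,\frac1t]$, so they are polynomials. Thus $u,v\in\mathbb Z_p\langle t\rangle$, and the congruence holds there. ∎

## 4. Order three

Let $H^{(3)}$ and $U^{(3)}$ be the objects of §2 for $(a,1-a,\frac12)$. For $z=4x(1-x)$ define $j_x:\operatorname{Sym}^2H_x\to H^{(3)}_z$ by
$$j_x(\omega^2)=1,\quad j_x(\omega\eta)=\tfrac12(1-2x)k,\quad j_x(\eta^2)=\tfrac12(1-z)k^2-\tfrac z4\big(k+a(1-a)\big).$$
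Then $\mathcal G_N(\zeta;x)=S_N(j_x\zeta;z)$. The map $j_x$ is horizontal. On $\omega^2$ and $\omega\eta$ this follows from $Dz=(1-2x)z$. On $\eta^2$ it is the identity
$$\nabla_D\,j_x(\eta^2)-2\kappa\,j_x(\omega\eta)=-\tfrac12(1-2x)\Delta_z1 .$$

Let $R_2\subset W[[t]]$ be the $p$-adic completion of $R_0[\frac1{1-2t}]$. Put $y=ct^p$, $z=4t(1-t)$ and $w=4y(1-y)$. Then $1-z$ is a unit and $z^p/w\in1+pR_2$. We claim that
$$U^{(3)}_{z,w}\,j_t=j_y\operatorname{Sym}^2U_{t,y}.\tag9$$

First consider $t=0$. For $M=16,27,64,432$ respectively, $M^nA_n$ is
$$\tbinom{2n}n^2,\qquad\tbinom{2n}n\tbinom{3n}n,\qquad\tbinom{2n}n\tbinom{4n}{2n},\qquad\tbinom{3n}n\tbinom{6n}{3n},$$
and $B_n=4^{-n}\binom{2n}nA_n$. The Jacobsthal–Kazandzidis congruence states that $\binom{pin}{pjn}/\binom{in}{jn}\equiv1\pmod{p^3n^3}$ for $p\ge5$ and $0<j<i$. Let $n$ tend to $0$ $p$-adically. Modulo $k^3$, the series $g_0$ is then $M^{(1-p)k}$ in order two and $(4M)^{(1-p)k}$ in order three.

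At $t=0$ the values of $\exp(p\lambda)$ are $1/c$ and $4^{p-1}/c$. By (7), both operators are $f\mapsto\exp(Lk)f(pk)$, with the same $L=\log(M^{1-p}/c)$. In particular, $U\omega=\omega+L\eta$ and $U\eta=p\eta$. Both sides of (9) therefore send $\omega^2,\omega\eta,\eta^2$ to
$$1+Lk+\tfrac12L^2k^2,\qquad\tfrac p2(k+Lk^2),\qquad\tfrac{p^2}2k^2 .$$

The difference of the two sides of (9) is thus horizontal and vanishes at $t=0$. If it had a lowest term $t^n\Theta_n\ne0$, with $n\ge1$, then
$$n\Theta_n+\Gamma'\Theta_n-\Theta_n\Gamma=0,$$
where $\Gamma,\Gamma'$ are the connection matrices at $t=0$. They are nilpotent, so $\Theta_n=0$. This proves (9).

Theorem 7 now gives
$$\mathcal G_{Np}(\zeta;t)\equiv\mathcal G_N((\operatorname{Sym}^2U_{t,y})\zeta;y)\pmod{(Np)^3B_NR_2}.$$
Both sides lie in $R_0$, and $R_0\cap p^sR_2=p^sR_0$. So we may specialize to any admissible pair, including those with $x\equiv\frac12$. This completes the proof of Theorem 2. ∎

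## 5. Special values

### Proof of Corollary 3

Take $y=x$. Since $A_{Np}/A_N$ is a unit, Theorem 2 gives
$$F_{Np^i}(x)\equiv\mathcal F_N(V^i\omega;x)\pmod{(Np)^2A_N},\qquad i=1,2.$$
Part 1 follows from $V^2-a_pV+p=0$.

In part 2 we have $a_p=0$, so $V^2=-p$. By (6), $V\omega\in p\Lambda$. Hence the second application of Theorem 2 gains a factor $p$ in order two and $p^2$ in order three. This gives the stated moduli.

In part 3, choose an endomorphism $\delta$ with $\delta^*\omega=\mu\omega$ and $\mu^2\in\mathbb Z_{<0}$. Its eigenvalues on cohomology are $\pm\mu$. By Deuring's criterion, $\mu\in\mathbb Q_p$, so $\delta$ is defined over $W$. Naturality of Verschiebung gives
$$V_{x,\varphi x}\,\delta^*=(\delta^\varphi)^*\,V_{x,\varphi x}.\tag{10}$$
As $\varphi\mu=\mu$, the vector $V\omega$ is a multiple of $\omega$. The multiplier is congruent to $\mathrm{Ha}(x)$, so it is the unit root. Apply Theorem 2.

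Suppose finally that $1-z$ is a nonresidue, so $\varphi x=1-x$. Put $\Phi=\iota V_{x,1-x}$. Since $j_{1-x}=j_x\operatorname{Sym}^2\iota$, Theorem 2 reads
$$\mathcal G_{Np}(\zeta;x)\equiv\mathcal G_N((\operatorname{Sym}^2\Phi)\zeta;x).$$
By Proposition 9, $\varepsilon\Phi^2=V_{1-x,x}V_{x,1-x}$. This has the characteristic polynomial $X^2-bX+p^2$ of Frobenius over $\mathbb F_{p^2}$.

In the ordinary CM case, (10) gives $\Phi\omega=\gamma_0\omega$ with $\gamma_0$ a unit. So $\varepsilon\gamma_0^2$ is the unit root, as required.

In the supersingular case, $\det\Phi=-p$ gives $(\operatorname{tr}\Phi)^2=\varepsilon b-2p$. This integer is divisible by $p$ and is a square in $W$, so it is divisible by $p^2$. Its absolute value is at most $4p$, so it is zero. Thus $\Phi^2=p$, and the proof of part 2 applies. ∎

**Sharpness.** For $a=x=\frac12$ and $p=5$, we have $F_5(\frac12)\equiv62$ and $\gamma\equiv12\pmod{125}$. So $v_5(h(1))=2$ in Theorem 7. Since $h$ is constant modulo $5^3$, we get $v_5(h(N))=2$ for all $N$. The modulus in (2) is therefore exact for every $N$.

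**Half-length sums.** Let $a=\frac12$, $d\in\{2,3\}$ and $N=(p^{r-1}+1)/2$. Then $N^dC_N=(N-\frac12)^dC_{N-1}$ is divisible by $p^{d(r-1)}$. For $1\le i\le\frac{p-1}2$, the term
$$C_{Np-i}=C_{Np}\prod_{l<i}\frac{(Np-l)^d}{(Np-l-\frac12)^d}$$
is divisible by $(Np)^dC_N$. So Theorem 2 also relates the sums over $k\le\frac{p^r-1}2$ and $k\le\frac{p^{r-1}-1}2$, modulo $p^{dr}$.

Take $x=\frac12$, and put $s_r=\sum_{k\le(p^r-1)/2}\binom{2k}k^3/64^k$. For $p\ge5$ the argument above gives
$$s_r\equiv\gamma^2s_{r-1}\pmod{p^{3r}}\quad\text{if }p\equiv1\pmod4,$$
$$s_r\equiv p^2s_{r-2}\pmod{p^{3r-1}}\quad\text{if }p\equiv3\pmod4,\ r\ge2.$$
This is Swisher's conjecture (H.3) [14], where $\gamma^2$ is written as $-\Gamma_p(\frac14)^4$.

### Proof of Theorem 4

Choose an endomorphism $\delta$ with $\delta^*\omega=\mu\omega$ and $\mu^2\in\mathbb Z_{<0}$. It is defined over $K=\mathbb Q(x,\mu)$. Let $\xi=\eta+s\omega$, with $s\in K$, be the eigenvector for $-\mu$.

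Let $\mathfrak c$ be the cycle on which $\omega$ has period $\Omega=2\pi iF(x)$. Legendre's relation for $\mathfrak c$ and $\delta\mathfrak c$ gives $\mu\int_{\mathfrak c}\omega\int_{\mathfrak c}\xi\in\pi i\,\mathbb Q^\times$. That is, at $x$,
$$F\,(DF+sF)\in\frac{\mathbb Q^\times}{\pi i\mu}.$$
Put $\nu=2b_1/(1-2x)$. By Clausen's identity $G(z)=F(x)^2$, the hypothesis becomes
$$\sqrt q/\pi=\nu F(DF+sF)+(b_0-s\nu)F^2 .$$
Hence $(b_0-s\nu)\Omega^2/\pi$ is algebraic.

By Chudnovsky's theorem [15], $\pi$ and a nonzero period of a CM elliptic curve over $\overline{\mathbb Q}$ are algebraically independent. So $b_0=s\nu$, and consequently
$$j_x(\nu\,\omega\xi)=b_0+b_1k,\qquad \sqrt{-q}\in\mathbb Q^\times\,\nu/\mu.\tag{11}$$

It follows that $K=\mathbb Q(\sqrt{1-z},\sqrt{-q})$, which is unramified at $p$. Embed $K$ in $W[1/p]$ and put $y=\varphi x$. The pair $(x,y)$ is admissible, and $\zeta=\nu\,\omega\xi=b_0\omega^2+\nu\,\omega\eta$ is integral.

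By (10), the matrix of $V$ in the bases $(\omega,\xi)$ and $(\omega,\xi^\varphi)$ is diagonal if $\varphi\mu=\mu$, and antidiagonal if $\varphi\mu=-\mu$. Since $\det V=p$,
$$(\operatorname{Sym}^2V)(\omega\xi)=p\,\frac{\varphi\mu}{\mu}\;\omega\xi^\varphi .$$
Applying $\varphi$ to (11), we obtain
$$j_y\big((\operatorname{Sym}^2V)\zeta\big)=p\,\frac{\varphi\mu}\mu\,\frac\nu{\varphi\nu}\,(b_0+b_1k)=\Big(\frac{-q}p\Big)p\,(b_0+b_1k).$$
Theorem 2 finishes the proof. ∎

## 6. Proof of Theorem 5

Take $R=\mathbb Z_p$ and $x=y=1$, and write $\Delta=\Delta_1$. Identities (4) and (5) still hold. Write $d=2m$, with parameters $a_i,1-a_i$ for $1\le i\le m$.

**Step 1: reduction.** Now $\Delta k^j=(j+m)k^{j+d-1}+\text{lower terms}$. So reducing $k^n$ to degree at most $d-2$ introduces denominators dividing $n!$.

For $p\ge7$ and $n\ge d-1$, the valuation of $p^n/n!^2$ is at least $d-1$, and it tends to infinity. Indeed it equals $n$ for $n<p$, and is at least $(2n+1)/3\ge5$ otherwise. Therefore, for $f\in\mathbb Z_p[k]$, we can write
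$$\psi f=f^*+\Delta h,\qquad\deg f^*\le d-2,\quad h\in p^{d-1}\mathbb Z_p\langle k\rangle.\tag{12}$$

**Step 2: a residue functional.** The formulas in Lemma 6 define $g_r$ and $\psi f$ for every $\mathbf a=(a_i)\in\mathbb Z_p^m$, continuously in $\mathbf a$. For $\mathbf a=-\mathbf n$ with all $n_i\in\mathbb Z_{\ge0}$, put
$$J_{\mathbf a}(k)=k^{-m}\prod_{i=1}^m\prod_{l=1}^{n_i}\frac{k+l}{k-l},\qquad\text{so that}\quad\frac{J_{\mathbf a}(k+1)}{J_{\mathbf a}(k)}=\frac{P(k)}{(k+1)^d}.$$
Let $\operatorname{res}_{\mathbf a}f$ be the sum of the finite residues of $fJ_{\mathbf a}$.

Expansion at infinity shows that $\operatorname{res}_{\mathbf a}k^j$ is an integer. The expansion of $\log(k^mJ_{\mathbf a})$ involves only odd power sums, so this integer is a symmetric polynomial in the $a_i(1-a_i)$. By density, $\operatorname{res}_{\mathbf a}:\mathbb Z_p\langle k\rangle\to\mathbb Z_p$ is defined for all $\mathbf a$. It depends only on the parameter multiset. It kills the image of $\Delta$ and all polynomials of degree $<m-1$, and it sends $k^{m-1}$ to $1$.

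For $\mathbf a=-\mathbf n$ we have $\mathbf a'=-\lfloor\mathbf n/p\rfloor$, and
$$J_{\mathbf a}(pk+r)=\pm p^{-m}g_r(k)J_{\mathbf a'}(k),\tag{13}$$
with a sign depending only on $\mathbf a\bmod p$. To see this, note that $p^mJ_{\mathbf a}(pk)/J_{\mathbf a'}(k)$ is the product of the factors $\frac{pk+l}{pk-l}$ with $p\nmid l$. It lies in $\mathbb Z_p[[pk]]$ and has value $(-1)^{\sum(n_i-\lfloor n_i/p\rfloor)}$ at $0$. Like $g_0$, it is multiplied by $\rho(pk)$ under $k\mapsto k+1$. This gives $r=0$, and the other cases follow from the recursion for $J_{\mathbf a}$.

Group the poles of $fJ_{\mathbf a}$ by their classes modulo $p$. Then (13) gives
$$\operatorname{res}_{\mathbf a'}(\psi f)=\pm p^{m-1}\operatorname{res}_{\mathbf a}f.$$
By continuity this holds for all $\mathbf a$. For our parameters $\operatorname{res}_{\mathbf a'}=\operatorname{res}_{\mathbf a}$, so $\operatorname{res}f=0$ implies $\operatorname{res}f^*=0$.

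**Step 3: an extra factor $p$.** Let $\deg f\le d-2$, and put $T=pk$. We claim that the coefficient of $T^{d-2}$ in $\psi f$ is divisible by $p$.

Changing $\alpha$ by $pb$ changes $Q_\alpha$ by $-pbT^{p-2}$ modulo $p^2$. So $c_0,\dots,c_{p-3}$ modulo $p$ depend only on $\mathbf a\bmod p$. By (3), the same is true of the coefficient in question. We may therefore assume $\mathbf a=-\mathbf n$ with $0\le n_i<p$.

Then $J_{\mathbf a'}=k^{-m}$, and (13) gives
$$\psi f=\pm T^m\sum_{r<p}(fJ_{\mathbf a})(T+r).$$
The partial fraction expansion of $fJ_{\mathbf a}$ is $p$-integral. Its poles lie in $\{0,\dots,p-1\}$ and have order at most $m$. Its polynomial part has degree at most $1$, and so contributes $0$ modulo $p$.

For $1\le s\le m$, differentiating the case $s=1$ gives
$$T^m\sum_{r\in\mathbb F_p}(T+r)^{-s}=T^{m-s}(1-T^{p-1})^{-s}.$$
This has no term $T^{d-2}$, since $m\le d-2<p-1$. The claim follows. By (12), the coefficient of $k^{d-2}$ in $f^*$ is divisible by $p^{d-1}$.

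**Step 4: symmetry when $d=6$.** Let $\tau f(k)=f(-\frac12-k)$. We show that if $\tau f=f$, then $f^*$ can be chosen with $\tau f^*=f^*$. Using Morita's gamma function, put
$$Z(s)=\Big(\frac{\Gamma_p(s+\frac12)}{\Gamma_p(\frac12)\Gamma_p(s+1)}\Big)^6f(s).$$
The reflection formula gives $\tau Z=Z$. The product formula for $g_r$ gives
$$\psi f=\sum_{r=0}^{(p-1)/2}Z(pk+r)+(k+\tfrac12)^6w(k+1),$$
where
$$w(k)=p^6\sum_{i=1}^{(p-1)/2}Z(pk-i)\in p^6\mathbb Z_p\langle k\rangle.$$
The first sum is $\tau$-invariant, and $\tau$ sends the last term to $k^6w(k)$. Thus $\psi f-\tau\psi f=\Delta w$. Also $\tau\Delta h=-\Delta\big(h(\frac12-k)\big)$. So we may replace $f^*$ by $(f^*+\tau f^*)/2$ in (12).

**Step 5: conclusion.** Let $\mathcal M$ consist of the $f\in\mathbb Z_p[k]$ with $\deg f\le d-2$ and $\operatorname{res}f=0$. If $d=6$, require also $\tau f=f$. By Step 2, $\mathcal M$ has a basis $1,e$ with $e$ monic of degree $d-2$.

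Choosing $1^*$ and $e^*$ defines an endomorphism $U$ of $\mathcal M$. By Steps 1–4,
$$U\mathcal M\subset\mathbb Z_p+p^{d-1}\mathbb Z_p\,e,\qquad S_{Np}(f;1)\equiv S_N(Uf;1)\pmod{(Np)^{d-1}}.$$
Moreover $U1\equiv\Sigma_p\pmod p$, which is a unit. So $U$ has a unit eigenvalue $\gamma$ and an eigenvalue $\gamma'\in p^{d-1}\mathbb Z_p$. The latter has an eigenvector $\xi\in e+\mathbb Z_p$, and $U1=\gamma+b\xi$ with $b\in p^{d-1}\mathbb Z_p$.

We have $S_{Np}(\xi;1)\equiv\gamma'S_N(\xi;1)\pmod{(Np)^{d-1}}$. Induction on $v_p(N)$ gives $S_N(\xi;1)\equiv0\pmod{N^{d-1}}$. Therefore
$$\Sigma_{Np}\equiv\gamma\Sigma_N+bS_N(\xi;1)\equiv\gamma\Sigma_N\pmod{(Np)^{d-1}}.\qquad\square$$
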